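\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cnst}[thm]{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\hReg}{\widehat{\mathrm{Reg}}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Cok}{\mathrm{Cok}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\et}{\mathrm{et}}

\title{Special values of zeta and Artin $L$-functions over finite fields via completed higher Chow groups}
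\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyazaki computed the special value at $s=0$ of the zeta function of a singular variety over a finite field from a regulator on higher Chow groups. He assumed that the regulator is rationally surjective, and without resolution of singularities his formula holds up to a power of the characteristic. We prove that the formula for the completed regulator holds at every prime, for every separated scheme of finite type, with no hypothesis. We extend it to Artin $L$-functions. We also prove that Miyazaki's hypothesis, taken for all varieties, is equivalent to Parshin's conjecture for zero-cycles.
\end{abstract}

\section*{Introduction}

Let $k=\mathbb{F}_q$ have characteristic $p$, and let $X$ be a separated $k$-scheme of finite type and of dimension $d$. Its zeta function is the rational function
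\[
Z_X(t)=\prod_{x\ \mathrm{closed}}(1-t^{\deg x})^{-1},\qquad t=q^{-s}.
\]
The special value $\zeta_X(0)^*$ is the first non-zero coefficient of its expansion in powers of $1-t$.

For $X$ smooth, projective and geometrically connected, Kerz and Saito deduced from Milne's formula \cite{Mil} that $\zeta_X(0)^*$ is, up to sign and a power of $p$, the alternating product of the orders of the groups $\CH_0(X,i)_\tor$. They obtained the power of $p$ when $d\le4$ \cite[Theorem 10.1]{KS1}. Geisser gave a formula for every $X$ under Parshin's conjecture \cite{Ge2}. Hyslop gave cohomological formulas for every $X$ away from $p$, and at $p$ for schemes with suitable compactifications \cite{Hy}.

Our starting point is the theorem of Miyazaki \cite{Mi}. For quasi-projective $X$ he constructed, after inverting $p$, a regulator
\[
\Reg_i:\CH_0(X,i)\longrightarrow H_i^W(X)
\]
with values in weight homology. He considered the condition

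\medskip
$(\spadesuit)$: the map $\Reg_i\otimes\Q$ is onto for $2\le i\le d$.
\medskip

\noindent Put $\chi(f)=\#\Cok(f)_\tor/\#\Ker(f)_\tor$. Under $(\spadesuit)$ he proved that $\zeta_X(0)^*$ equals $\prod_i\chi(\Reg_i)^{(-1)^{i+1}}$ up to sign and a power of $p$. He removed the power of $p$ under resolution of singularities, and observed that Parshin's conjecture implies $(\spadesuit)$.

\

We construct $H^W$ and $\Reg$ over $\Z$, the latter as a map defined on Bloch's complex $z_0(X,*)$. It can therefore be completed:
\[
\hReg_i:\ \widehat{\CH}_0(X,i):=\varprojlim_n\CH_0(X,i;\Z/n)\longrightarrow H_i^W(X)\otimes\widehat\Z.
\]

\begin{thm}\label{introA}
(Theorem \ref{main} and Corollary \ref{uncompleted})
Let $X$ be any separated scheme of finite type and dimension $d$ over $k$. Each $\hReg_i$ has finite kernel and cokernel, and
\[
|\zeta_X(0)^*|=\prod_{i=0}^{2d}\chi(\hReg_i)^{(-1)^{i+1}}.
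\]
The numbers $\chi(\Reg_i)$ are all defined if and only if $(\spadesuit)$ holds. In that case $\chi(\Reg_i)=\chi(\hReg_i)$ for every $i$.
\end{thm}

Since $Z_X(0)=1$, the sign of $\zeta_X(0)^*$ is given by the parity of the number of zeros and poles of $Z_X$ in the interval $(0,1)$.

\

The formula extends to Artin $L$-functions. Let $\cO$ be the ring of integers of a number field and $G$ a finite group. Let $X'\to X$ be a $G$-torsor, and let $M$ be an $\cO[G]$-module which is finitely generated and projective over $\cO$. These data define an \'etale sheaf $\cM$ on $X$. Put
\[
L(X,\cM,t)=\prod_{x\ \mathrm{closed}}\det(1-t^{\deg x}F_x\mid\cM_{\bar x})^{-1},
\]
where $F_x$ is the arithmetic Frobenius, and let $L(X,\cM)^*$ be its leading coefficient at $t=1$. For a finite $\cO$-module $N$, write $[N]$ for its Fitting ideal. For an $\cO$-linear map with finite kernel and cokernel, write $\chi(f)=[\Cok f][\Ker f]^{-1}$. Higher Chow groups, weight homology and the regulator with coefficients in $\cM$ are defined in \S\ref{coefficients}.

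\begin{thm}\label{introB}
(Theorem \ref{main})
The completed regulators with coefficients in $\cM$ have finite kernel and cokernel, and
\[
L(X,\cM)^*\,\cO=\frac{[H^W_{2d+1}(X,\cM)]}{[H^W_{2d+2}(X,\cM)]}\ \prod_{i=0}^{2d}\chi(\hReg_i)^{(-1)^{i+1}}.
\]
\end{thm}

This is an equality of fractional ideals, including the primes that divide $p\cdot\#G$. The first factor involves only primes dividing $\#G$, and it is trivial when $M$ is a permutation module.

\

One would like to dispense with the completion, that is, to prove $(\spadesuit)$. We do not achieve this. We prove instead that it is exactly as hard as Parshin's conjecture for zero-cycles (Conjecture $P(0)$ of \cite{Ge3}).

\begin{thm}\label{introC}
(Theorem \ref{parshin})
For each $n\ge1$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Reg_i\otimes\Q$ is onto for all $i\le n$ and all $X$.
\item[(b)] $\Reg_i\otimes\Q$ is onto for all $i\le n$ and all projective $X$.
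\item[(c)] $\CH_0(X,i)_\tor$ is finite for all $i<n$ and all $X$.
\item[(d)] $\CH_0(Y,i)$ is finite for $0<i<n$ and all smooth projective $Y$.
\end{enumerate}
\end{thm}

The proof of the formulas rests on the exact sequence
\begin{equation}\label{four}
0\to z_0(X,*)\to z_0(\bar X,*)\xrightarrow{1-F}z_0(\bar X,*)\to z_0(\bar X,*)_F\to0,
\end{equation}
where $F$ is the Frobenius. With finite coefficients, the two middle terms compute \'etale homology, and we show that the last term computes weight homology (Theorem \ref{comparison}). The regulator then becomes the map from Frobenius invariants to coinvariants.

\

Remark: with finite coefficients the last term of \eqref{four} computes Kato homology; compare Geisser's use of Frobenius coinvariants in \cite{Ge2}. So Theorem \ref{comparison} is a form of the cohomological Hasse principle. It is due to Kerz and Saito away from $p$ (\cite{KS1}, \cite{KS2}; see also \cite{KelS}), and to Jannsen and Saito under resolution of singularities \cite{JS}. We need it at $p$, and include a proof for all primes. The proof follows the Lefschetz argument of \cite{Ja2} and \cite{JS}, with quotients of smooth varieties in place of resolutions. The link between Berkovich spaces and weight zero goes back to \cite{Be3}, and the idea of using these spaces to avoid resolution is attributed to Thuillier in \cite{KS2}. A proof of resolution in all characteristics has recently been announced (see the account in \cite{Rep}). We do not use it. It would settle the power of $p$ in \cite{Mi}, but would leave the hypothesis $(\spadesuit)$ in place. Finally, the principle behind Theorem \ref{introC}, that surjectivity of a cycle map on enough varieties forces injectivity, appears for ordinary Chow groups in \cite{Ja1}.

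\

The first section collects known results and proves three lemmas on Berkovich spaces. The second constructs integral weight homology and the regulator, with and without coefficients. The third proves the theorems stated above.

\section{Preliminaries: \'etale homology and Berkovich spaces}

\subsection{Notation and convention}

Schemes are separated and of finite type over $k$ unless stated otherwise. We put $\bar X=X\times_k\bar k$, and $F\in\mathrm{Gal}(\bar k/k)$ is the arithmetic Frobenius. The prime $\ell$ is allowed to be $p$. An \emph{isogeny} is a homomorphism with finite kernel and cokernel.

A \emph{homology theory} $T_*$ is covariant for proper maps, contravariant for open immersions, and has functorial localization sequences. Both $\CH_0(X,*)$ and $\CH_0(\bar X,*)$ are homology theories in $X$ \cite{Le}. For a point $x$, let $\dim x$ be the dimension of its closure, and let $T_i(x)$ be the colimit of $T_i(U)$ over the dense open subsets $U$ of that closure. There is a niveau spectral sequence
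\[
E^1_{a,b}=\bigoplus_{\dim x=a}T_{a+b}(x)\Longrightarrow T_{a+b}(X).
\]
In particular, a morphism of homology theories is bijective if it is so at all points. For a theory of the form $X\mapsto T_*(\bar X)$, the value at $x$ is written $T_*(\bar x)$.

We put $H_i(\bar X,\Z/n)=H_i(z_0(\bar X,*)/n)$, and define $H_i(\bar X,\Z_\ell)$ and $H_i(\bar X,\Q_\ell)$ by passing to the limit.

A \emph{quotient variety} is a connected scheme $Y/G$, with $Y$ smooth projective and $G$ finite.

\subsection{Known results}

\noindent\textbf{(A) Alterations} (\cite[Theorem 7.3]{dJ1}, \cite[Theorem 5.13]{dJ2}). Let $X$ be integral and projective over a perfect field, and let $Z\subsetneq X$ be closed. There are a smooth projective $Y$, a finite group $G$ acting on $Y$, and a $G$-invariant alteration $Y\to X$ such that $Y/G\to X$ is a finite universal homeomorphism over a dense open set. Moreover, the preimage of $Z$ lies in a simple normal crossing divisor $D_1+\dots+D_m$ in which each $D_j$ is smooth and $G$-stable, though possibly disconnected.

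Consider a property of schemes which is invariant under finite universal homeomorphisms and satisfies two-out-of-three for $(Z,X,X\setminus Z)$. By (A) and induction on the dimension, it holds for all schemes once it holds for quotient varieties. We call this \emph{d\'evissage}.

\medskip
\noindent\textbf{(B) Duality} (Suslin, Geisser; see \cite{Ge1}). For every $n\ge1$, the complex of \'etale sheaves $z_0(-,*)/n$ is quasi-isomorphic to $Ra^!\Z/n$, where $a$ is the structure map. Its sections over $\bar X$ compute its \'etale hypercohomology. Thus $H_i(\bar X,\Z/n)$ is naturally dual to the finite group $H^i_c(\bar X_\et,\Z/n)$.

\medskip
\noindent\textbf{(C) Affine vanishing.} If $V$ is smooth and affine of pure dimension $d$, then $H_i(\bar V,\Z/n)=0$ for $i<d$. Away from $p$ this is Artin's theorem. For $n=p$ it is the vanishing of $H^j(\bar V_\et,\Omega^d_{\log})$ for $j>0$ \cite{Su}.

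\medskip
\noindent\textbf{(D) Norm residue theorem} (\cite{Vo} away from $p$, \cite{GL} at $p$). For a field $K$ over $k$, the map $H^j(K,\Z/n(d))\to H^j_\et(K,\Z/n(d))$ is bijective for $j\le d$.

\medskip
\noindent\textbf{(E) Weights} (\cite{De}, \cite{KM}, \cite{Ga}). Let $Y$ be smooth and projective. For $i>0$ and every $\ell$, the number $1$ is not an eigenvalue of $F$ on $H_i(\bar Y,\Q_\ell)$. (For $\ell=p$ this group is dual to the unit-root part of crystalline cohomology.) The characteristic polynomial is integral and independent of $\ell\ne p$. For almost all $\ell$, the groups $H_i(\bar Y,\Z_\ell)$ are torsion-free.

\medskip
\noindent\textbf{(F) Trace formula.} The function $L(X,\cM,t)$ is rational. Let $\lambda\mid\ell$ be a prime of $\cO$, and let $\cM_\lambda^\vee$ be the dual of the $\lambda$-adic local system of vector spaces attached to $\cM$. Then
\[
L(X,\cM,t)=u(t)\prod_i\det\bigl(1-tF^{-1}\mid H^i_c(\bar X,\cM_\lambda^\vee)\bigr)^{(-1)^{i+1}}.
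\]
For $\ell\ne p$ one has $u=1$, by Grothendieck. For $\ell=p$ one has $u\in1+\lambda t\,\cO_\lambda\langle t\rangle$, by Emerton and Kisin \cite{EK}. In both cases $u(1)\in\cO_\lambda^\times$.

\subsection{Berkovich spaces}

Give $k$ the trivial absolute value. Let $X^\an$ be the Berkovich space of $X$ \cite{Be1}; it is locally compact and Hausdorff. Let $X^\beth\subset X^\an$ be the compact subset of valuations which have a center on $X$ \cite{Th}. The two spaces coincide when $X$ is proper. Both constructions turn finite universal homeomorphisms into homeomorphisms, and both commute with quotients by finite groups.

Let $\mathrm{Spec}\,A$ be smooth and connected, with \'etale coordinates $z_1,\dots,z_d$ and Hasse derivatives $\partial^{[\alpha]}$. For $x\in(\mathrm{Spec}\,A)^\an$ and $r\ge0$, put
\begin{equation}\label{flow}
|f|_{x,r}=\sup_\alpha|\partial^{[\alpha]}f|_x\,r^{|\alpha|}.
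\end{equation}
This is the Gauss norm of the Taylor series of $f$ at $x$. It is therefore multiplicative when these series converge on the polydisc of radius $r$.

Let $I_m(f)$ be the ideal generated by the images of $f$ under the differential operators of order at most $m$. If $f\neq0$, then $I_m(f)=A$ for large $m$. Hence $|f|_{x,r}>0$ whenever $f\ne0$ and $r>0$.

The first lemma is the contraction of Berkovich and Thuillier. The second is a version of the inflation homotopy of Hrushovski and Loeser \cite{HL}.

\begin{lem}\label{contraction}
Let a finite group $G$ act on a smooth quasi-projective scheme $Y$. Then $(Y/G)^\beth$ is homotopy equivalent to the finite set $\pi_0(Y)/G$.
\end{lem}

\begin{proof}
For $x\in(\mathrm{Spec}\,A)^\beth$ and $0\le r\le1$ we have
\[
|f|_{x,r}=\max_m\ r^m\max_{g\in I_m(f)}|g|_x,
\]
and only finitely many $m$ matter. This expression is continuous in $(x,r)$, independent of the coordinates, and compatible with localization. It gives $x$ for $r=0$, and the trivial norm on $A$ for $r=1$. The maps therefore glue to a $G$-equivariant deformation retraction of $Y^\beth$ onto the trivial norms of its components.
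\end{proof}

\begin{lem}\label{inflation}
Every integral scheme has arbitrarily small dense affine open subsets $U$ with the following property. There is a proper map $\theta:U^\an\to U^\an$, properly homotopic to the identity, whose image lies over the generic point of $U$.
\end{lem}

\begin{proof}
Take $U=\mathrm{Spec}\,A$ with $A=k[z_1,\dots,z_d,y_1,\dots,y_m]/(P_1,\dots,P_m)$ and $\det(\partial P/\partial y)\in A^\times$. Write the Taylor expansions of $z$ and $y$ as $z+\xi$ and $y+\eta(\xi)$. The equation $P(z+\xi,y+\eta)=0$ takes the form $\eta=\Phi(\xi,\eta)$. Here $\Phi$ is polynomial over $A$, and each of its monomials $\xi^\beta\eta^\gamma$ satisfies $2|\beta|+|\gamma|\ge2$.

Let $c(x)$ be the maximum of $1$ and the absolute values at $x$ of the coefficients of $\Phi$. Induction on $|\alpha|\geq1$ gives $|\partial^{[\alpha]}y_j|_x\le c(x)^{2|\alpha|-1}$. With $r(x)=1/(2c(x)^2)$ we obtain
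\[
|\partial^{[\alpha]}y_j|_x\,r(x)^{|\alpha|}\le2^{-|\alpha|}\qquad(\alpha\ne0).
\]
So all Taylor series converge locally uniformly in $x$, and $(x,t)\mapsto|\cdot|_{x,tr(x)}$ is a continuous map $U^\an\times[0,1]\to U^\an$. It preserves the proper function $\max(1,|z_i|,|y_j|)$, so it is proper. Take for $\theta$ its value at $t=1$.
\end{proof}

A general hyperplane section of $Y/G$ may have a singular preimage in $Y$. The next lemma replaces Bertini's theorem.

\begin{lem}\label{bertini}
Let $S=Y/G$ be a quotient variety and $\pi:S\to\PP^N$ a finite morphism. There is a dense open subset $B^\circ$ of the dual projective space with the following property. For every finite extension $k'/k$ and every $H\in B^\circ(k')$, one has $H^i((\pi^{-1}H)^\an,\Z)=0$ for $i>0$.
\end{lem}

\begin{proof}
Let $B$ be smooth and connected, and let $\cX\to B$ be projective. For $b\in B(k')$ put
\[
h^i_b(\cX)=\varinjlim H^i((\cX\times_BB_1)^\beth,\Z),
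\]
where the colimit runs over the affine \'etale neighbourhoods $\mathrm{Spec}\,k'\to B_1\to B$ of $b$. We claim that $h_b^*(\cX)\to H^*(\cX_b^\beth,\Z)$ is bijective for all $b$ in some dense open subset of $B$.

We use induction on the dimension of the generic fiber, the empty case being clear. We may shrink $B$ and replace it by a finite radicial cover. Apply (A), over the perfect closure of $k(B)$, to the components of the generic fiber, and spread out. We obtain a proper map
\[
\cX'=\coprod_a\cY_a/G_a\longrightarrow\cX,
\]
with each $\cY_a$ smooth and projective over $B$. It is a finite universal homeomorphism outside a closed subset $\cZ\subset\cX$. Both $\cZ$ and its preimage $\cZ'$ have generic fibers of smaller dimension.

The map $\cX'^\beth\setminus\cZ'^\beth\to\cX^\beth\setminus\cZ^\beth$ is a homeomorphism, also after base change to $B_1$ or $b$. So both sides of the claim have Mayer--Vietoris sequences, and we are reduced to the case $\cX=\cY_a/G_a$. By Lemma \ref{contraction}, both sides are then concentrated in degree $0$. They agree because $\pi_0(\cY_a\times_BB_1)=\pi_0((\cY_a)_b)$ for a cofinal system of neighbourhoods. This proves the claim.

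Now let $\cX$ be the universal hyperplane section of $S$. It is the quotient by $G$ of a projective bundle over $Y$. Hence each $\cX\times_BB_1$ is a quotient of a smooth scheme, and $h^i_b(\cX)=0$ for $i>0$ by Lemma \ref{contraction}.
\end{proof}

\section{Construction of the integral regulator}

\subsection{Weight homology theory}

\begin{dfn}
For an abelian group $\Lambda$, put
\[
H_i^W(X,\Lambda)=H^{-i}R\mathrm{Hom}(R\Gamma_c(X^\an,\Z),\Lambda),
\]
where the cohomology is that of the topological space $X^\an$. We omit $\Lambda$ when it is $\Z$.
\end{dfn}

This is a homology theory, invariant under finite universal homeomorphisms. On a quotient variety it is $\Lambda$, placed in degree $0$, by Lemma \ref{contraction}. By (A), localization and induction on the dimension, $H_i^W(X)$ is finitely generated and $H_i^W(X,\Lambda)=0$ for $i>\dim X$. Remark \ref{agree} compares this theory with the one in \cite{Mi}.

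For every $n$, the \'etale cohomology with compact support of $X^\an$ with coefficients $\Z/n$ equals that of $X$ \cite[Theorem 7.1.1]{Be2}. Changing the topology gives maps $H_c^i(X^\an,\Z/n)\to H^i_c(X_\et,\Z/n)\to H_c^i(\bar X_\et,\Z/n)$. Dualizing and using (B), we obtain an $F$-invariant morphism of homology theories
\[
\beta:H_i(\bar X,\Z/n)\longrightarrow H_i^W(X,\Z/n).
\]
It sends a geometric point to the class of the underlying closed point.

\begin{lem}\label{rational}
The map $\beta$ identifies the generalized $1$-eigenspace of $F$ on $H_i(\bar X,\Q_\ell)$ with $H_i^W(X)\otimes\Q_\ell$. In particular, $F$ acts trivially on this generalized eigenspace.
\end{lem}

\begin{proof}Both sides are homology theories. On a quotient variety, both are $\Q_\ell$ in degree $0$ and vanish in the other degrees, by (E). Apply d\'evissage.
\end{proof}

\begin{prop}\label{lefschetz}
Let $x$ be a point of dimension $d$. Then $H_i^W(x)=0$ for $i\ne d$, and the group $W(x):=H_d^W(x)$ is torsion-free. For every $\ell$, the map
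\[
\beta:\varinjlim_UH_d(\bar U,\Z_\ell)\longrightarrow W(x)\otimes\Z_\ell
\]
is onto, where $U$ runs over the dense open subsets of the closure of $x$.
\end{prop}

\begin{proof}
In (I) and (II), all homology groups have coefficients in $\Z_\ell$.

\medskip
(I) Let $Y$ be smooth projective of pure dimension $d$, with an action of a finite group $G$. Let $D_1+\dots+D_m$ be a divisor as in (A), and put $D_I=\bigcap_{j\in I}D_j$ and $D_\emptyset=Y$. Embed $S=Y/G$ in a projective space. Suppose that $H$ is a hyperplane which contains the image of no component of any $D_I$, and which satisfies Lemma \ref{bertini} for each component of each $D_I/G$. Let $V\subset Y$ be the complement of the $D_j$ and of the preimage of $H$. We claim:
\begin{equation}\label{claim}
H_i^W(V/G)=0\ \text{ for } i\ne d,\qquad H_d(\bar V)\to H_d^W(V/G)\ \text{ is onto.}
\end{equation}

Suppose first that $m=0$. We may assume $S$ connected, and the case $d=0$ is clear. For $d\geq1$, the group $H_i^W(V/G)$ is the reduced weight homology of $S\cap H$ in degree $i-1$. If $d\ge2$, then $S\cap H$ is connected, so all these groups vanish by Lemma \ref{bertini}. If $d=1$, we get the combinations of points of $S\cap H$ whose coefficients add up to zero, placed in degree $1$. Any connected component $C$ of $\bar Y$ maps onto $S$, and $H_1(C\cap\bar V)$ maps onto the divisors of degree zero supported on $C\setminus\bar V$. This proves \eqref{claim} for $m=0$.

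Now let $m>0$. Define $V'$ by omitting $D_m$, and put $Z=D_m\cap V'$. By induction, \eqref{claim} holds for $V'$ and for $Z$. As $V'$ is affine, (C) gives a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
&&H_d(\bar V')&\to&H_d(\bar V)&\to&H_{d-1}(\bar Z)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H^W_d(V'/G)&\to&H_d^W(V/G)&\to&H_{d-1}^W(Z/G)&\to&0.
\end{array}
\]
The outer vertical maps are onto, so the middle one is onto. Localization also gives the vanishing in the other degrees.

\medskip
(II) Let $w\in H_i^W(x)$. It is defined on an open set $U$ as in Lemma \ref{inflation}. Apply (A) to a projective closure of $U$ and its boundary. Let $f:U'\to U$ be the part of $Y/G$ lying over $U$.

The map $f$ is proper, and it is a universal homeomorphism over a dense open set. So $\theta$ factors as $f\circ\theta'$, with $\theta':U^\an\to U'^\an$ continuous and proper. Hence $f_*\theta'_*=\theta_*=\mathrm{id}$ on weight homology. Thus $w$ is the image of a class on $U'$, and therefore of a class on $(Y\setminus\bigcup D_j)/G$.

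A hyperplane as in (I) exists over some finite extension $k'/k$ of degree prime to $\ell$. Push-forward along a base change to $k'$ is onto on weight homology, because on Berkovich spaces it is the quotient by a group of order prime to $\ell$. We may therefore replace $Y$ by $Y_{k'}$. Then \eqref{claim} shows that $w=0$ if $i\ne d$, and that $w$ is in the image of $\beta$ if $i=d$.

\medskip
(III) Since $\ell$ was arbitrary, $H_i^W(x,\Z)=0$ for $i\ne d$. Finally, $W(x)$ is torsion-free because $H^W_{d+1}(x,\Z/n)=0$ for every $n$.
\end{proof}

Consequently the niveau spectral sequence of $H^W$ has a single row. It is a complex $C^W(X)$ of torsion-free groups, with
\[
C^W_a(X)=\bigoplus_{\dim x=a}W(x),\qquad H_i(C^W(X)\otimes\Lambda)=H_i^W(X,\Lambda).
\]

\subsection{Regulator}

\begin{lem}\label{rigidity}
Let $T$ be a homology theory with $T_i(x)=0$ whenever $i<\dim x$. A morphism $\phi:T\to H^W(-,\Lambda)$ which vanishes in degree $0$ at all points of dimension $0$ is zero.
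\end{lem}

\begin{proof}
Let $\dim x=d>0$. By (A), there is a quotient variety $S$ with $k(S)^{q^e}\subset k(x)\subset k(S)$ for some $e$. Factoring the $q^e$-Frobenius of $S$ through its normalization in $k(x)$, we get a model of $k(x)$ which is universally homeomorphic to $S$. On this model $H_d^W(-,\Lambda)$ vanishes. So the differential of $C^W\otimes\Lambda$ is injective on $W(x)\otimes\Lambda$. By induction on $d$, the morphism $\phi$ vanishes on $T_d(x)$ for every $x$.

Any class in $T_i(X)$ comes from a closed subset $Z$ of dimension at most $i$. Since $H_i^W(Z,\Lambda)$ injects into $C_i^W(Z)\otimes\Lambda$, the lemma follows.
\end{proof}

\begin{cnst}
Consider the morphism $\CH_0(\bar X,i)\to H_i^W(X)\otimes\widehat\Z$ given by $\beta$. By Lemma \ref{rigidity} with $\Lambda=\widehat\Z/\Z$, it takes values in $H_i^W(X)$.

Filter $z_0(\bar X,*)$ by the dimension of the support in $X$. An element of $z_0(\bar X,i)$ has support of dimension at most $i$. So there is a map of complexes from $z_0(\bar X,*)$ to the bottom row of the niveau spectral sequence. We obtain a map of complexes
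\[
\rho:\ z_0(\bar X,i)\longrightarrow\bigoplus_{\dim x=i}\CH_0(\bar x,i)\longrightarrow C_i^W(X).
\]
It is $F$-invariant, and it commutes with proper push-forward and with restriction to open subsets. By Lemma \ref{rigidity}, it induces $\beta$ modulo $n$. The \emph{regulator} is the restriction of $\rho$ to $z_0(X,*)\subset z_0(\bar X,*)$.
\end{cnst}

Frobenius permutes the natural basis of $z_0(\bar X,i)$ with finite orbits, and the sums over the orbits form the basis of $z_0(X,i)$. Hence \eqref{four} is an exact sequence of complexes of free abelian groups. Put
\[
K_i(X,\Z/n)=H_i(z_0(\bar X,*)_F/n),\qquad E_i(X,\Z/n)=H_{i+1}(\mathrm{cone}(1-F)/n).
\]
These are homology theories. With coefficients in $\Z/n$, there are exact sequences
\begin{gather}
\cdots\to K_{i+2}(X)\to\CH_0(X,i)\to E_i(X)\to K_{i+1}(X)\to\cdots,\label{les}\\
0\to H_{i+1}(\bar X)_F\to E_i(X)\to H_i(\bar X)^F\to0.\label{ses}
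\end{gather}

\begin{thm}\label{comparison}
For every $X$ and every $n\ge1$, the map
\[
\rho:z_0(\bar X,*)_F/n\longrightarrow C^W(X)/n
\]
is a quasi-isomorphism.
\end{thm}

\begin{proof}
It is enough to treat $n=\ell^e$ and a point $x$ of dimension $d$. By (B) and the Hochschild--Serre sequence, the map $\CH_0(x,i;\Z/n)\to E_i(x,\Z/n)$ is the map
\[
H^{2d-i}(k(x),\Z/n(d))\longrightarrow H_\et^{2d-i}(k(x),\Z/n(d)).
\]
It is bijective for $i\ge d$ by (D), and its source vanishes for $i<d$. Together with \eqref{les}, \eqref{ses} and (C), this gives
\[
K_i(x,\Z/n)=0\quad(i\ne d),\qquad K_d(x,\Z/n)=H_d(\bar x,\Z/n)_F.
\]

Put $N=\varinjlim_UH_d(\bar U,\Z_\ell)_F$. By (C), we have $K_d(x,\Z/\ell^e)=N/\ell^e$. The map $N\to W(x)\otimes\Z_\ell$ is onto by Proposition \ref{lefschetz}, and its kernel is $N_\tor$ by Lemma \ref{rational}.

Since $K_{d+1}(x,\Z/\ell^j)=0$, the coefficient sequence shows that $\ell^j:N/\ell\to N/\ell^{j+1}$ is injective for every $j$. So every torsion element of $N$ lies in $\ell N$, and hence in $\ell N_\tor$. Thus $N_\tor$ is divisible, and $N/\ell^e\cong W(x)/\ell^e$.
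\end{proof}

\begin{rem}\label{agree}
Let $\Lambda=\Z[1/p]$, or $\Lambda=\Z$ under resolution of singularities. For projective $X$, the weight homology of \cite{Mi} is the homology of $\Lambda^{\pi_0(X_\bullet)}$, where $X_\bullet\to X$ is a smooth projective $\Lambda$-admissible hyperenvelope. This complex is quasi-isomorphic to $\mathrm{tot}\,C^W(X_\bullet)\otimes\Lambda$, which maps to $C^W(X)\otimes\Lambda$.

The latter map is a quasi-isomorphism modulo every prime. This follows from Theorem \ref{comparison}, the sequence \eqref{four}, and descent for Bloch's complex \cite[Theorem 1.2 and Proposition 2.2]{Mi}. The homology groups are finitely generated over $\Lambda$, so the map is a quasi-isomorphism. Taking cones, we see that $H^W\otimes\Lambda$ is the theory used in \cite{Mi}. The two regulators agree by Lemma \ref{rigidity}.
\end{rem}

\subsection{Coefficients in an Artin sheaf}\label{coefficients}

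Let $\cO$, $G$, $X'$ and $M$ be as in the Introduction. Put
\[
z_0(X,*;\cM)=\Gamma(X_\et,\cM\otimes z_0(-,*))=(M\otimes_\Z z_0(X',*))^G.
\]
Define $\CH_0(X,i;\cM)$ and $\widehat{\CH}_0(X,i;\cM)$ from this complex as before.

\begin{lem}\label{coinvariants}
For every subgroup $H\subset G$, push-forward induces an isomorphism $C^W(X')_H\cong C^W(X'/H)$.
\end{lem}

\begin{proof}
Let $x\in X'/H$ have dimension $a$, and let $x'$ be its fiber in $X'$. The map $W(x')_H\to W(x)$ is bijective after tensoring with $\Q$, because $(X'/H)^\an=X'^\an/H$.

By (B), (C) and the Hochschild--Serre spectral sequence, $H_a(\bar x',\Z/n)_H\cong H_a(\bar x,\Z/n)$. Taking $F$-coinvariants and using the proof of Theorem \ref{comparison}, we see that our map is bijective modulo every $n$.

Its target is torsion-free, so it is onto and its kernel is a divisible torsion group. But $W(x')$ is torsion-free, so the torsion of $W(x')_H$ is killed by $\#H$. The kernel is therefore zero.
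\end{proof}

\begin{cnst}
Choose a resolution $P_\bullet\to M$ by finitely generated permutation $\cO[G]$-modules such that $P_\bullet^H\to M^H$ is a resolution for every subgroup $H$. To obtain it, take for $P_0$ a sum of modules $\cO[G/H]$ such that all the maps $P_0^H\to M^H$ are onto, and repeat with the kernel (compare \cite{CS}). Such a resolution is unique up to homotopy. Put
\[
C^W(X,\cM)=\mathrm{tot}\,(P_\bullet\otimes C^W(X'))_G,\qquad H_i^W(X,\cM)=H_i(C^W(X,\cM)),
\]
\[
\tilde z(X)=\mathrm{tot}\,(P_\bullet\otimes z_0(X',*))^G,\qquad \tilde z(\bar X)=\mathrm{tot}\,(P_\bullet\otimes z_0(\bar X',*))^G.
\]
Each $z_0(X',i)$ is a direct sum of modules $\Z[G/H]$. So $\tilde z(X)\to z_0(X,*;\cM)$ is a quasi-isomorphism.

For $P=\cO[G/H]$ we have
\[
(P\otimes z_0(\bar X',*))^G=\cO\otimes z_0(\bar X'/H,*),\qquad (P\otimes C^W(X'))_G=\cO\otimes C^W(X'/H).
\]
The map $\rho$ of $X'/H$ goes from the first complex to the second. After multiplication by $\#G$, it becomes the map from invariants to coinvariants induced by $1\otimes\rho_{X'}$. Since the target is torsion-free, $\rho$ is natural in the permutation module $P$. We obtain
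\[
\rho:\tilde z(\bar X)\longrightarrow C^W(X,\cM).
\]
Its restriction to $\tilde z(X)$ defines $\Reg_i$ and $\hReg_i$ with coefficients in $\cM$.
\end{cnst}

\begin{prop}\label{twisted}
\begin{enumerate}
\item[(i)] The groups $H_i^W(X,\cM)$ are finitely generated.
\item[(ii)] The sequence \eqref{four} and Theorem \ref{comparison} hold for $\tilde z$ and $C^W(X,\cM)$.
\item[(iii)] The group $H_i(\tilde z(\bar X)/n)$ is dual to $H^i_c(\bar X,\mathcal{H}om(\cM,\Z/n))$. In particular, it is finite, and it is zero for $i>2\dim X$.
\item[(iv)] After inverting $\#G$, these homology groups and the maps between them are obtained from those of $X'$ by the exact functor $(M\otimes-)^G$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertions (i) and (ii) hold for each $P_j$, being then assertions about the schemes $X'/H$. They pass to the total complexes. Assertion (iv) is clear from the construction.

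Let $\mathcal P_j$ be the sheaf attached to $P_j$. By (B) for the schemes $X'/H$, the sections of $\mathcal P_j\otimes z_0(-,*)/n$ over $\bar X$ compute its hypercohomology. Since $\bar X$ has finite cohomological dimension, the same holds for the total complex. That complex is quasi-isomorphic to $\cM\otimes Ra^!\Z/n$, and duality gives (iii).
\end{proof}

\section{Special values at $s=0$}

\subsection{Special values via the completed regulator}

Recall that $\chi(gf)=\chi(g)\chi(f)$ for composable isogenies $f$ and $g$.

\begin{thm}\label{main}
Let $X$ have dimension $d$. Each map
\[
\hReg_i:\widehat{\CH}_0(X,i;\cM)\longrightarrow H_i^W(X,\cM)\otimes\widehat\Z
\]
is an isogeny. For $i>d$, the group $H_i^W(X,\cM)$ is finite and killed by a power of $\#G$, and it is zero if $M$ is a permutation module. Moreover,
\[
L(X,\cM)^*\,\cO=\frac{[H^W_{2d+1}(X,\cM)]}{[H^W_{2d+2}(X,\cM)]}\ \prod_{i=0}^{2d}\chi(\hReg_i)^{(-1)^{i+1}}.
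\]
In particular, $|\zeta_X(0)^*|=\prod_{i=0}^{2d}\chi(\hReg_i)^{(-1)^{i+1}}$.
\end{thm}

\begin{proof}
The assertions on $H_i^W(X,\cM)$ follow from Proposition \ref{twisted}(i), (iv) and Lemma \ref{coinvariants}.

\medskip
(I) We show that, for almost all $\ell$, the $\ell$-adic part of $\hReg_i$ is bijective for every $i$. By Proposition \ref{twisted}(iv), we may take $\cM=\Z$. Higher Chow groups are invariant under finite universal homeomorphisms once $p$ is inverted. So by d\'evissage we may assume that $X=Y/\Gamma$ is a quotient variety.

For $\ell\nmid\#\Gamma$ we have $H_i(\bar X,\Z_\ell)=H_i(\bar Y,\Z_\ell)^\Gamma$. By (E), for almost all $\ell$ the map $1-F$ is invertible on this group for all $i>0$. If $\ell$ is prime to the number of components of $\bar X$, then $\beta:H_0(\bar X,\Z_\ell)^F\to\Z_\ell$ is bijective. Finally, $H_i^W(X)=0$ for $i>0$. The assertion now follows from \eqref{les}, \eqref{ses} and Theorem \ref{comparison}.

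\medskip
(II) Fix a prime $\lambda$ of $\cO$. Let $A_i$, $H_i$ and $W_i$ be the inverse limits over $e$ of the $i$-th homology groups of $\tilde z(X)/\lambda^e$, $\tilde z(\bar X)/\lambda^e$ and $C^W(X,\cM)/\lambda^e$. Thus $W_i=H_i^W(X,\cM)\otimes_\cO\cO_\lambda$.

By Proposition \ref{twisted}, the analogues of \eqref{les} and \eqref{ses} modulo $\lambda^e$ consist of finite groups. In the limit they give exact sequences of finitely generated $\cO_\lambda$-modules
\begin{gather*}
\cdots\to W_{i+2}\to A_i\to E_i\to W_{i+1}\to A_{i-1}\to\cdots,\\
0\to(H_{i+1})_F\to E_i\to H_i^F\to0.
\end{gather*}
The $\lambda$-adic part of $\hReg_i$ is the composite
\[
A_i\xrightarrow{a_i}H_i^F\xrightarrow{c_i}(H_i)_F\xrightarrow{b_i}W_i.
\]
Here $a_i$ factors through $E_i$, and $b_i$ is, up to sign, the composite through $E_{i-1}$. The maps $b_i$ and $c_i$ are isogenies, by Lemma \ref{rational} and Proposition \ref{twisted}(iv).

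Put
\[
T_i=\Ker(A_i\to E_i)\cong\Cok(E_{i+1}\to W_{i+2}).
\]
This group is a quotient of $\Cok(b_{i+2})$, so it is finite. Let $B_i\subset E_i$ be the image of $A_i$, and let $C_i=(H_{i+1})_F\subset E_i$. The two maps
\[
B_i\to E_i/C_i,\qquad C_i\to E_i/B_i
\]
have the same kernel and the same cokernel. The map $a_i$ is the first of them, preceded by a surjection with kernel $T_i$. The map $b_{i+1}$ is the second, followed by an injection with cokernel $T_{i-1}$. Hence $a_i$ is an isogeny, and
\begin{equation}\label{telescope}
\chi(b_{i+1})\,\chi(a_i)^{-1}=[T_i]\,[T_{i-1}].
\end{equation}
Together with (I), this shows that $\hReg_i$ is an isogeny.

We have $T_i=0$ for $i<0$, and $H_i=E_i=0$ for $i>2d$. So $T_{2d}\cong W_{2d+2}$ and $\chi(b_{2d+1})=[W_{2d+1}]$. Raise \eqref{telescope} to the power $(-1)^i$ and multiply over $-1\le i\le2d$. The result is
\begin{equation}\label{ab}
\prod_{i=0}^{2d}\bigl(\chi(a_i)\chi(b_i)\bigr)^{(-1)^{i+1}}=\frac{[W_{2d+2}]}{[W_{2d+1}]}.
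\end{equation}

\medskip
(III) Put $v=1-F$. The kernel of $c_i$ is $\Ker(v)\cap vH_i$, and its cokernel is $H_i/(\Ker(v)+vH_i)\cong vH_i/v^2H_i$. These are the kernel and cokernel of $v$ acting on $vH_i$. The eigenvalue $1$ is semisimple by Lemma \ref{rational}. Therefore $\chi(c_i)$ is generated by $\prod_{\alpha\ne1}(1-\alpha)$, where $\alpha$ runs over the eigenvalues of $F$ on $H_i\otimes\Q$.

By Proposition \ref{twisted}(iii), these are the eigenvalues of $F^{-1}$ on $H_c^i(\bar X,\cM_\lambda^\vee)$. So (F) gives
\[
L(X,\cM)^*\,\cO_\lambda=\prod_{i=0}^{2d}\chi(c_i)^{(-1)^{i+1}}.
\]
Combining this with \eqref{ab} proves the formula at $\lambda$.
\end{proof}

\subsection{Finiteness condition}

We return to constant coefficients. Put $e_i=\dim_\Q\Cok(\Reg_i\otimes\Q)$.

\begin{prop}\label{structure}
The group $\CH_0(X,i)$ is the direct sum of a finitely generated group, of $(\Q/\Z)^{e_{i+1}}$, and of a $\Q$-vector space. The first summand is finite if $H_i^W(X)$ is finite.

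If $e_i=e_{i+1}=0$, then $\Cok(\Reg_i)\cong\Cok(\hReg_i)$, and $\Ker(\Reg_i)$ is the direct sum of $\Ker(\hReg_i)$ and a $\Q$-vector space.
\end{prop}

\begin{proof}
Write $C_i=\CH_0(X,i)$ and $\widehat C_i=\widehat{\CH}_0(X,i)$. Let $J_i\subset\widehat C_i$ be the preimage of $H_i^W(X)$. The group $H_i^W(X)\otimes\widehat\Z/\Z$ is divisible, and $\hReg_i$ has finite cokernel. Hence $\widehat C_i/J_i\cong H_i^W(X)\otimes\widehat\Z/\Z$. It follows that $J_i\to H_i^W(X)$ has the same kernel and cokernel as $\hReg_i$. So $J_i$ is finitely generated, and $J_i\otimes\widehat\Z=\widehat C_i$.

The kernel of $C_i\to J_i$ is $D_i=\bigcap_nnC_i$, and its image $I_i$ is finitely generated. The group $D_i$ is divisible. Indeed, let $m$ kill $(I_i)_\tor$, and write a given $x\in D_i$ as $nmy$. Then $y$ is torsion in $I_i$, so $my\in D_i$. Thus $C_i\cong I_i\oplus D_i$.

In the limit, the coefficient sequences give
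\[
0\to I_i\otimes\widehat\Z\to J_i\otimes\widehat\Z\to\mathrm{Hom}(\Q/\Z,D_{i-1})\to0.
\]
The last group is torsion-free. Hence $J_i/I_i\cong\Z^{e_i}$ and $(D_{i-1})_\tor\cong(\Q/\Z)^{e_i}$. All the assertions follow.
\end{proof}

In \cite{Mi}, the number $\chi(f)$ is defined when $\Ker f$ and $\Cok f$ are both direct sums of a finite group and a $\Q$-vector space.

\begin{cor}\label{uncompleted}
The numbers $\chi(\Reg_i)$ are all defined if and only if $(\spadesuit)$ holds. In that case $\chi(\Reg_i)=\chi(\hReg_i)$ for all $i$, and
\[
|\zeta_X(0)^*|=\prod_{i=0}^{2d}\chi(\Reg_i)^{(-1)^{i+1}}.
\]
\end{cor}

\begin{proof}
We have $e_i=0$ for $i>d$. We also have $e_0=e_1=0$, by the case $n=1$ of Theorem \ref{parshin} below, whose proof does not use this corollary. So $(\spadesuit)$ says that all the $e_i$ vanish. Apply Proposition \ref{structure} and Theorem \ref{main}.
\end{proof}

\begin{cor}
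For every integer $r<0$ and every $X$ of dimension $d$,
\[
|Z_X(q^{-r})|=\prod_{i=0}^{2(d-r)}\bigl(\#\CH_r(X,i)_\tor\bigr)^{(-1)^i}.
\]
\end{cor}

\begin{proof}
If $S$ is a quotient variety, so is $S\times\PP^1$, and therefore $H_*^W(S\times\mathbb{A}^1)=0$. By d\'evissage, $H_*^W(X\times\mathbb{A}^{-r})=0$. As in \cite{Mi}, apply Corollary \ref{uncompleted} to $X\times\mathbb{A}^{-r}$ and use homotopy invariance.
\end{proof}

\subsection{Surjectivity condition and Parshin's conjecture}

In this subsection, $M(T)$ denotes the motive of a projective scheme $T$ in Voevodsky's category with rational coefficients \cite{CD}. We have $\CH_0(T,i)_\Q=\mathrm{Hom}(\Q[i],M(T))$, and we put $H^a(T,\Q(j))=\mathrm{Hom}(M(T),\Q(j)[a])$. For $Y$ smooth and projective of pure dimension $d$, duality gives
\[
\mathrm{Hom}(M(T),M(Y))=H^{2d}(Y\times T,\Q(d)).
\]
We need two further results.

\medskip
\noindent\textbf{(G)} For projective $T$, the Chern character $K_0(T)_\Q\to\bigoplus_jH^{2j}(T,\Q(j))$ is bijective. Indeed, the target is $KH_0(T)_\Q$ (\cite{Ci}, \cite{CD}), and $K_\Q=KH_\Q$ in characteristic $p$ \cite[\S9]{TT}.

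\medskip
\noindent\textbf{(H)} (Friedlander--Lawson \cite{FL}.) On a smooth projective variety over $\bar k$, every cycle of codimension $d$ is rationally equivalent to a cycle whose components meet properly all $d$-dimensional subvarieties of degree below a given bound.

\medskip
Fix $i\ge1$, and let $\Sigma\subset\PP^{i+1}$ be the union of the coordinate hyperplanes $\Sigma_j$. Its strata $\Sigma_I=\bigcap_{j\in I}\Sigma_j$ are projective spaces, and its dual complex is an $i$-sphere.

\begin{lem}\label{extension}
Let $Y$ be smooth, projective and geometrically connected of dimension $d\geq1$, and let $\alpha\in H^{2d}(Y\times\Sigma,\Q(d))$. After a finite extension of $k$, there is a closed immersion of $\Sigma$ into a quotient variety $Q$ such that $\alpha$ extends to $Y\times Q$.
\end{lem}

\begin{proof}
Every vector bundle on $Y\times\Sigma$ becomes globally generated after a twist. So by (G) there is a closed immersion $f$ of $Y\times\Sigma$ into a product of Grassmannians such that $\alpha$ is the pull-back of a $\Q$-cycle of codimension $d$. The subvarieties $f(Y\times s)$ all have the same degree. By (H), after a finite extension of $k$ we can write
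\[
\alpha=\sum_an_a\,f^*[\Xi_a],\qquad n_a\in\Q,
\]
where each $\Xi_a$ is a subvariety such that $f^{-1}(\Xi_a)$ is finite over $\Sigma$.

Fix one of these subvarieties $\Xi$, and put $Z=f^{-1}(\Xi)$. The pull-back of $\Xi$ to the smooth variety $Y\times\Sigma_j$ is an effective cycle $\gamma_j$, finite over $\Sigma_j$. Its fiber at a geometric point $s$ is the zero-cycle $f(Y\times s)\cdot\Xi$, whose degree $N$ is constant.

Since $\Sigma_j$ is normal, $\gamma_j$ defines a morphism $\varphi_j:\Sigma_j\to\mathrm{Sym}^NY$ which sends $s$ to this zero-cycle \cite[\S6]{SV}. The morphisms $\varphi_j$ agree at the geometric points of the reduced schemes $\Sigma_j\cap\Sigma_{j'}$. So they glue to a morphism $\varphi:\Sigma\to\mathrm{Sym}^NY$.

The sum of the graphs of the $N$ projections $Y^N\to Y$ is a symmetric cycle on $Y\times Y^N$. Its class descends to a class $u$ on $Y\times\mathrm{Sym}^NY$, with support in the incidence locus. Now $f^*[\Xi]$ and $(1\times\varphi)^*u$ both define elements of $H_Z^{2d}(Y\times\Sigma,\Q(d))$. Both restrict to $\gamma_j$ on $Y\times\Sigma_j$. For the second class, this can be checked generically on a finite cover of $\Sigma_j$ over which $\gamma_j$ is a sum of graphs.

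Consider the descent spectral sequence
\[
E_1^{a,b}=\bigoplus_{\#I=a+1}H^b_{Z\cap(Y\times\Sigma_I)}(Y\times\Sigma_I,\Q(d))\Longrightarrow H_Z^{a+b}(Y\times\Sigma,\Q(d)).
\]
All the supports have codimension at least $d$, so $E_1^{a,b}=0$ for $b<2d$. Hence $H_Z^{2d}$ injects into $E_1^{0,2d}$, and $f^*[\Xi]=(1\times\varphi)^*u$.

Take $Q=\PP^{i+1}\times\prod_a\mathrm{Sym}^{N_a}Y$. Embed $\Sigma$ by its inclusion in the first factor and by the maps $\varphi$ in the others.
\end{proof}

\begin{thm}\label{parshin}
For each $n\ge1$, conditions (a)--(d) of Theorem \ref{introC} are equivalent.
\end{thm}

\begin{proof}
Proposition \ref{structure} gives (a)$\Leftrightarrow$(c), and (a)$\Rightarrow$(b) is trivial. The same proposition shows that, for $Y$ smooth projective and $i>0$, the group $\CH_0(Y,i)$ is finite as soon as it is torsion.

\medskip
(d)$\Rightarrow$(a). Call $X$ \emph{good} if $\Reg_i\otimes\Q$ is bijective for $i<n$ and onto for $i=n$. On a connected smooth projective variety over $k$, zero-cycles of degree zero are torsion. Together with (d), this shows that smooth projective schemes are good. Taking invariants, we see that quotient varieties are good.

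Let $Z\subset X$ be closed and good. By the five lemma, $X$ is good if and only if $X\setminus Z$ is good. Then (A) and induction on the dimension show that every scheme is good.

\medskip
(b)$\Rightarrow$(d). Let $0<i<n$ and $z\in\CH_0(Y,i)_\Q$. We may extend $k$, since $\CH_0(Y,i)_\Q$ injects into $\CH_0(Y_{k'},i)_\Q$ and a projective $k'$-scheme is also a projective $k$-scheme. So we may assume that $Y$ is geometrically connected. We may also assume that it has positive dimension.

The higher $K$-groups of a finite field are finite. So descent along the strata identifies $\CH_0(\Sigma,i)_\Q$ and $H^i(\Sigma,\Q(0))$ with the $i$-th homology and cohomology of the dual complex. These are one-dimensional and dual to each other. Likewise $H_i^W(\Sigma)_\Q=\Q$. Let $v:M(\Sigma)\to\Q[i]$ be a non-zero class. Lemma \ref{extension}, applied to $z\circ v$, gives $\iota:\Sigma\to Q$ and $\tilde\alpha:M(Q)\to M(Y)$ with
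\[
z\circ v=\tilde\alpha\circ\iota.
\]

Let $X$ be the union of two copies of $Q$ along $\Sigma$. It is projective, because two copies of an ample line bundle on $Q$ glue. Since $H_i^W(Q)=0$, the composite
\[
\partial:H_{i+1}^W(X)\longrightarrow H_{i+1}^W(Q\setminus\Sigma)\longrightarrow H_i^W(\Sigma)
\]
is onto. By (b), there is $w\in\CH_0(X,i+1)_\Q$ with $\partial\,\Reg_{i+1}(w)\ne0$.

The corresponding boundary $\sigma=\partial w\in\CH_0(\Sigma,i)_\Q$ is then non-zero, and $\iota\circ\sigma=0$ by localization. Hence $v\circ\sigma$ is a non-zero scalar, while
\[
z\circ v\circ\sigma=\tilde\alpha\circ\iota\circ\sigma=0.
\]
Therefore $z=0$.
\end{proof}

\end{document}
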